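\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Conjecture}[Definition]{Conjecture}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Example}[Definition]{Example}

\newcommand{\ham}{\mathfrak{ham}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}

\title{The trivalent classes of formal Hamiltonian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We show that Kontsevich's homomorphism from trivalent graphs to the Gel'fand--Fuks cohomology of formal Hamiltonian vector fields on $\mathbb R^{2n}$ vanishes on all graphs with more than $2n$ vertices if and only if $n\le 2$, which settles a conjecture of Kotschick and Morita.
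\end{abstract}

\tableofcontents

\section{Introduction}

The Gel'fand--Fuks cohomology of the Lie algebra $\ham_{2n}$ of formal Hamiltonian vector fields provides characteristic classes of transversely symplectic foliations \cite{GKF}. In his work on Rozansky--Witten invariants, Kontsevich \cite{Kon99} attached such a class to every oriented trivalent graph. Kotschick and Morita \cite{KM} conjectured in 2009 that the class is zero as soon as the graph has more than $2n$ vertices, and they proved this for $n=1$.\\

This article decides the conjecture for every $n$. It is true for $n=2$ and false for all $n\geq 3$. The counterexample is a necklace with $2n+2$ vertices. It gives an explicit exotic class, that is, a class of positive weight, for every $n\ge 3$. The explicit exotic classes that we know from the literature all have $n=1$.\\

We first recall Kontsevich's homomorphism and the facts about Jacobi diagrams that we need. Next we identify the image of the homomorphism with the algebra of closed diagrams modulo a relation of Le, Murakami and Ohtsuki \cite{LMO}. The lowest relations are the polywheels of Hitchin and Sawon \cite{HS, Sawon}, and the necklace is not in their span for $n\geq 3$. For $n=2$, a Lefschetz operator reduces the conjecture to graphs with at most ten vertices. This leads to the main result, Theorem~\ref{thm:main}. In the last section we obtain non-zero classes with any even number of vertices up to $8n/3$.

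\section{Cohomology of formal Hamiltonian vector fields}

This section fixes notation and states the conjecture, following \cite{KM}. All vector spaces are real.

\subsection{The relative complex}

Let $(V,\omega)$ be a symplectic vector space of dimension $2n\geq 2$, and let $\Sp=\Sp(V)$. We identify $\ham_{2n}$ with $\prod_{j\geq 1}S^jV$, the formal Hamiltonians modulo constants. The bracket is the Poisson bracket determined by $\{v,w\}=\omega(v,w)$, and $S^2V$ is the Lie algebra of $\Sp$. The relative Gel'fand--Fuks cohomology $H^\bullet(\ham_{2n},\Sp)$ is the cohomology of
\[
C^\bullet=\Big(\Lambda^\bullet\big(V^*\oplus (S^3V)^*\oplus (S^4V)^*\oplus\cdots\big)\Big)^{\Sp}.
\]
The differential $d$ is dual to the bracket, taken modulo constants and modulo $S^2V$. It preserves the \emph{weight}, where $(S^jV)^*$ has weight $j-2$. We indicate the weight by a subscript. The form $\omega\in\Lambda^2V^*$ is a cocycle of weight $-2$, and the Pontryagin classes $p_i$ have weight zero.

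\begin{Theorem}[\cite{GKF, Metoki}]
The groups $H^7(\ham_2,\Sp)_8$ and $H^9(\ham_2,\Sp)_{14}$ are non-zero.
\end{Theorem}

Both classes were found by computer. Each is the product of $\omega$ with a class of the subalgebra of vector fields vanishing at the origin \cite{KM, Mikami}. Calculations in low weights for $n=2$ can be found in \cite{MN}.

\subsection{Kontsevich's homomorphism}

Let $R=\Lambda^\bullet (S^3V)^*$, with homogeneous components $R^q$. The homomorphism of \cite{Kon99} is
\[
\Phi_n^q\colon (R^q)^{\Sp}\longrightarrow H^{q+2n}(\ham_{2n},\Sp)_{q-2n},\qquad \alpha\longmapsto[\omega^n\wedge\alpha].
\]
Its domain is zero for odd $q$, because $-1\in\Sp$. Its values have positive weight exactly when $q>2n$.

\begin{Conjecture}[{\cite[Section 3]{KM}}]\label{conj}
The map $\Phi^q_n$ is zero for all $q>2n$.
\end{Conjecture}

\section{Jacobi diagrams}

We now review the diagrams which describe the invariants in $R$, and work out the family of examples used in the proofs.

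\subsection{Diagrams and their closures}

\begin{Definition}[cf.\ \cite{BN}]
A \emph{Jacobi diagram} is a finite graph with vertices of valence one or three, together with a cyclic order of the half-edges at each trivalent vertex. Loops and multiple edges are allowed, and we require every component to contain a trivalent vertex. The edges ending in a univalent vertex are the \emph{legs}. A diagram without legs is \emph{closed}, and its \emph{degree} is half its number of vertices.
\end{Definition}

Let $\cA_k$ be the span of the closed diagrams of degree $k$, modulo two relations. The AS relation says that reversing one cyclic order changes the sign. The IHX relation is the three-term Jacobi identity along an edge. Disjoint union makes $\cA=\bigoplus_{k\geq 0}\cA_k$ the symmetric algebra on the span $\cP=\bigoplus_{k\geq 1}\cP_k$ of the connected diagrams. We put $a_k=\dim\cA_k$. The following values are known.

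\begin{Theorem}[see \cite{Ohtsuki, Sawon}]\label{thm:dims}
For $k=1,\dots,5$ the dimension of $\cP_k$ is $1,1,1,2,2$. Hence $a_k$ is $1,2,3,6,9$.
\end{Theorem}

\begin{Definition}
The \emph{closure} $\langle D\rangle\in\cA$ of a diagram $D$ with an even number of legs is the sum of the closed diagrams obtained by gluing the legs in pairs in all possible ways. We write $\cI_n\subseteq\cA$ for the span of the closures of diagrams with $2n+2$ legs, and $\cI_{n,k}=\cI_n\cap\cA_k$.
\end{Definition}

The space $\cI_n$ is a graded ideal, because $D$ may have closed components. It also contains the closure of every diagram with more than $2n+2$ legs. To see this, group the pairings by the partner of one fixed leg and use induction.

\subsection{Example: Wheels and necklaces}

The \emph{wheel} $w_l$ is a cycle of length $l$ with one leg at each vertex. The cyclic orders are (leg, incoming edge, outgoing edge) for an orientation of the cycle. Let $w_l^{(i)}$ be obtained from $w_l$ by inserting $i$ copies of $w_2$, one after the other, into one leg. This insertion is the operation $t$ of Vogel \cite{Vogel}. For $j\geq 1$ and $i\geq 0$ we put
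\[
z_{j,i}=\big\langle w_{2j}^{(i)}\big\rangle\in\cP_{i+j}.
\]
The element $\Theta_k=z_{1,k-1}$ is a single graph, the \emph{necklace} with $k$ beads $w_2$.

\begin{Lemma}\label{lem:wheels}
All $z_{j,i}$ are non-zero. If $1\le j<j'\le k$ and $j'\geq 4$, then $z_{j,k-j}$ and $z_{j',k-j'}$ are linearly independent.
\end{Lemma}

\begin{proof}
We use the weight system $W_N\colon\cA\to\mathbb R$ of $\mathfrak{su}(N)$, $N\geq 2$, with the inner product $-\tr(XY)$, see \cite{BN}. It places the structure tensor at each vertex and contracts along the edges. The wheel $w_l$ with $X$ on all legs evaluates to $\tr(\mathrm{ad}_X^{\,l})$. In particular $w_2$ gives the Killing form, so each inserted $w_2$ contributes a factor $-2N$. By Wick's formula, summing over the pairings of the legs amounts to taking the expectation for a standard Gaussian $X\in\mathfrak{su}(N)$. If $\sqrt{-1}\,x_1,\dots,\sqrt{-1}\,x_N$ are the eigenvalues of $X$, we obtain
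\begin{equation}\label{eq:weight}
W_N(z_{j,i})=(-1)^{i+j}(2N)^i\,m_j(N),\qquad m_j(N)=\mathbb E\sum_{a,b=1}^N(x_a-x_b)^{2j}>0 .
\end{equation}
This proves the first claim.

For $N=2$ we have $(x_1-x_2)^2=2|X|^2$ on a three-dimensional space, so
\[
m_j(2)=2^{j+1}(2j+1)!!.
\]
Adding a scalar matrix does not change $x_a-x_b$. We may therefore compute $m_j(N)$ in the Gaussian unitary ensemble. By Wigner's theorem \cite{AGZ}, the sums $N^{-1-l/2}\sum_a x_a^l$ converge in $L^2$ to zero for odd $l$, and to the Catalan number $C_{l/2}$ for even $l$. Thus
\[
\lim_{N\to\infty}\frac{m_j(N)}{N^{j+2}}
=\sum_{l=0}^j\binom{2j}{2l}C_lC_{j-l}
=\frac{(2j)!}{(j+1)!^2}\sum_{l=0}^j\binom{j+1}{l}\binom{j+1}{j-l}
=C_jC_{j+1},
\]
where the last step is Vandermonde's identity. The quotient of this limit by the value of $m_j(N)/N^{j+2}$ at $N=2$ is
\[
r_j=\frac{2\,C_jC_{j+1}}{(2j+1)!!}.
\]
If $z_{j,k-j}$ and $z_{j',k-j'}$ are proportional, then by \eqref{eq:weight} so are the functions $m_j(N)/N^{j+2}$ and $m_{j'}(N)/N^{j'+2}$. This forces $r_j=r_{j'}$. However,
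\[
\frac{r_{j+1}}{r_j}=\frac{4(2j+1)}{(j+2)(j+3)}=1-\frac{(j-1)(j-2)}{(j+2)(j+3)},
\]
so $r_1=r_2=r_3>r_4>r_5>\cdots$.
\end{proof}

\section{The trivalent classes of formal Hamiltonian vector fields}

We determine the kernel of $\Phi_n^q$, first inside $R$ and then in terms of diagrams. Finite-dimensional representations of $\Sp$ are completely reducible, so taking invariants is exact. We use this without further mention.

\subsection{The top degree of the complex}

Choose a basis $(e_a)$ of $S^3V$ with dual basis $(\theta^a)$. Consider the tautological cubic Hamiltonian and its bracket with itself,
\[
f=\sum_a\theta^a\otimes e_a\in R^1\otimes S^3V,\qquad
\{f,f\}=\sum_{a,b}\theta^a\theta^b\otimes\{e_a,e_b\}\in R^2\otimes S^4V .
\]
Let $J\subseteq R$ be the ideal generated by the coefficients of $\{f,f\}$. These span the image of the map $(S^4V)^*\to R^2$ dual to the bracket.

\begin{Lemma}\label{lem:top}
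The map $\Phi_n^q$ is onto $H^{q+2n}(\ham_{2n},\Sp)_{q-2n}$, and its kernel is $(J\cap R^q)^{\Sp}$.
\end{Lemma}

\begin{proof}
For a monomial with $k_j$ factors from $(S^jV)^*$, we have
\[
\text{degree}-\text{weight}=2k_1-\sum_{j\geq 4}(j-3)k_j,\qquad k_1\le 2n .
\]
This number is at most $4n$. It equals $4n$ only if $k_1=2n$ and all other factors are cubic. It equals $4n-1$ only if $k_1=2n$, one factor is quartic, and the remaining ones are cubic. Since $\omega^n$ spans $\Lambda^{2n}V^*$, the complex of weight $q-2n$ ends in degree $q+2n$, and its last differential is
\[
d\colon\ \omega^n\wedge\big((S^4V)^*\otimes R^{q-2}\big)^{\Sp}\longrightarrow\omega^n\wedge (R^q)^{\Sp}.
\]
The differential of a cubic generator lies in $V^*\otimes(S^4V)^*$. That of a quartic generator lies in $R^2\oplus\big(V^*\otimes(S^5V)^*\big)$. All terms containing a factor from $V^*$ are annihilated by $\omega^n$. Hence the image of the last differential is $\omega^n\wedge(J\cap R^q)^{\Sp}$.
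\end{proof}

\subsection{The relations between trivalent classes}

The passage from invariants to graphs is due to Kontsevich \cite{Kon93, Kon99}, see also \cite{GN}. We spell it out because we need it outside the stable range. It rests on the two fundamental theorems of invariant theory.

\begin{Theorem}[see \cite{DCP}]\label{thm:inv}
The algebra of $\Sp$-invariant polynomials in vectors $v_1,\dots,v_m\in V$ is generated by the functions $\omega(v_i,v_j)$, $i<j$. The ideal of relations is generated by the Pfaffians of the principal submatrices of size $2n+2$ of the matrix $(\omega(v_i,v_j))$.
\end{Theorem}

To keep track of signs, let $U$ be the space $V$ regarded as a purely odd super vector space. Permutations act on $U^{\otimes m}$ with the Koszul sign. In this sense $\omega$ is a symmetric form on $U$, and $f\in R\otimes U^{\otimes 3}$ is even and totally antisymmetric. For a closed diagram $\Gamma$ of degree $k$, define
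\[
\ev_n(\Gamma)\in(R^{2k})^{\Sp}
\]
by placing $f$ at each vertex, according to the cyclic order, and contracting with $\omega$ along each edge. No order of the vertices is needed, since $f$ is even. No orientation of the edges is needed, since $\omega$ is symmetric on $U$. The map $\ev_n$ respects AS and sends disjoint unions to products.

\begin{Proposition}\label{prop:relations}
The map $\ev_n$ induces an isomorphism of algebras $\cA/\cI_n\to(R/J)^{\Sp}$. In particular
\[
\operatorname{Im}\Phi_n^{2k}\simeq\cA_k/\cI_{n,k}.
\]
\end{Proposition}

\begin{proof}
Let $M$ be the vector space with basis the pairings of $\{1,\dots,6k\}$. Contraction with $\omega$ gives an $S_{6k}$-equivariant map
\[
c\colon M\longrightarrow\big((U^{\otimes 6k})^*\big)^{\Sp}.
\]
By the multilinear part of Theorem~\ref{thm:inv}, $c$ is onto, and its kernel is spanned by the following elements: choose $2n+2$ points, fix a pairing of the other points, and sum over all pairings of the chosen ones. The signs in the Pfaffian are the Koszul signs, so all terms of this sum have coefficient one.

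Divide the $6k$ points into $2k$ consecutive triples. Let $G=S_3\wr S_{2k}$ be the group preserving this division, and let $\varepsilon$ be the character of $G$ given by the product of the signs of the factors $S_3$. The twisted coinvariants $M\otimes_G\varepsilon$ form the span of the closed diagrams of degree $k$ modulo AS. Evaluation on $f^{\otimes 2k}$ identifies $(U^{\otimes 6k})^*\otimes_G\varepsilon$ with $R^{2k}$, and $c$ induces $\ev_n$. Taking coinvariants of a finite group is exact. Therefore $\ev_n$ maps the diagrams modulo AS onto $(R^{2k})^{\Sp}$, and its kernel is spanned by the closures of diagrams with $2k$ trivalent vertices and $2n+2$ legs.

The space $(J\cap R^{2k})^{\Sp}$ is the image of $\big((S^4V)^*\otimes R^{2k-2}\big)^{\Sp}$. By Theorem~\ref{thm:inv}, it is spanned by the complete contractions of $\{f,f\}\otimes f^{\otimes(2k-2)}$. Up to a non-zero factor, $\{f,f\}$ is obtained by joining two copies of $f$ by one edge and antisymmetrizing in $U^{\otimes 4}$. Before this last step, the tensor is antisymmetric in the two free indices of each copy and symmetric under the exchange of the copies. Its antisymmetrization is thus a non-zero multiple of the three-term IHX sum. So $(J\cap R^{2k})^{\Sp}$ is spanned by the images of the IHX relations. This gives the isomorphism, and the last assertion follows from Lemma~\ref{lem:top}.
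\end{proof}

\begin{Example}\label{ex:necklace}
Choose linear coordinates, and let $\omega^{ab}$ be their Poisson brackets. The derivatives $\partial_af$ are quadratic Hamiltonians, so they define matrices $F_a\in R^1\otimes\mathfrak{sp}(V)$. Up to a non-zero factor, the bead $w_2$ evaluates to the matrix
\[
K^a_{\ b}=\sum_c\omega^{ac}\tr(F_cF_b)\in R^2 .
\]
Hence $\ev_n(\Theta_k)$ is a non-zero multiple of $\tr(K^k)$.
\end{Example}

\subsection{The first relations}

For a partition $\lambda=(\lambda_1,\dots,\lambda_s)$ of $k$, the closure
\[
\pi_\lambda=\langle w_{2\lambda_1}\sqcup\dots\sqcup w_{2\lambda_s}\rangle\in\cA_k
\]
is a \emph{polywheel} \cite{HS, Sawon}. We write $p(k)$ for the number of partitions of $k$. The first assertion below goes back to \cite{LMO}.

\begin{Lemma}\label{lem:first}
We have $\cI_{n,k}=0$ for $k\le n$. The polywheels of degree $n+1$ form a basis of $\cI_{n,n+1}$, and
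\[
\cI_{n,n+1}\cap\cP_{n+1}=\mathbb R\,z_{n+1,0}.
\]
\end{Lemma}

\begin{proof}
Let $D$ have $2k$ trivalent vertices and $2n+2$ legs, and suppose that $\langle D\rangle\neq 0$. No trivalent vertex carries two legs, since exchanging them would give $\langle D\rangle=-\langle D\rangle$ by AS. Hence $k\geq n+1$. If $k=n+1$, every trivalent vertex carries exactly one leg, so $D$ is a union of wheels up to sign. The reflection of a wheel reverses the cyclic order at each of its trivalent vertices. Thus all wheels in $D$ have even length, and the polywheels span $\cI_{n,n+1}$.

The algebra $\cA$ is also graded by the number of components. If $\lambda$ has $s$ parts, then
\begin{equation}\label{eq:triangular}
\pi_\lambda=z_{\lambda_1,0}\cdots z_{\lambda_s,0}+(\text{terms with fewer than $s$ components}).
\end{equation}
By Lemma~\ref{lem:wheels}, the $z_{j,0}$ are non-zero elements of $\cP$ of distinct degrees. They are therefore algebraically independent in $\cA$. Take a non-trivial linear combination of polywheels, and let $s$ be the largest number of parts that occurs. By \eqref{eq:triangular}, its part with $s$ components is non-zero. So the polywheels are linearly independent, and a combination of them lies in $\cP$ only if $s=1$.
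\end{proof}

\subsection{The four-dimensional case}

For $n=2$ we need the relations in all degrees. Those of degree at most five will suffice, because the space of cubic Hamiltonians is itself symplectic.

\begin{Proposition}\label{prop:four}
We have $\cI_{2,k}=\cA_k$ for all $k\geq 3$.
\end{Proposition}

\begin{proof}
For $k=3$ this follows from Lemma~\ref{lem:first}, since $a_3=3=p(3)$. By Theorem~\ref{thm:dims} and Lemma~\ref{lem:wheels},
\[
\cP_1=\mathbb R\Theta_1,\qquad\cP_2=\mathbb R\Theta_2,\qquad
\cP_4=\mathbb Rz_{3,1}\oplus\mathbb Rz_{4,0},\qquad
\cP_5=\mathbb Rz_{3,2}\oplus\mathbb Rz_{4,1}.
\]
The last four basis elements are closures of diagrams with six or eight legs. Hence $\cP_4$ and $\cP_5$ lie in $\cI_2$. The ideal also contains
\[
\big\langle w_2^{(1)}\sqcup w_4\big\rangle\in\Theta_2\,z_{2,0}+\cP_4 .
\]
As $z_{2,0}$ is a non-zero multiple of $\Theta_2$, we get $\Theta_2^2\in\cI_2$. The cases $k=4$ and $k=5$ now follow from
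\[
\cA_4=\Theta_1\cA_3+\mathbb R\Theta_2^2+\cP_4,\qquad
\cA_5=\Theta_1\cA_4+\Theta_2\cA_3+\cP_5 .
\]

For $n=2$ the space $S^3V$ has dimension $20$. The form $\omega^{\otimes 3}$ restricts to an invariant symplectic form $\sigma\in R^2$ on it. By the Lefschetz decomposition of the exterior algebra of a symplectic vector space, the operator
\[
L=\sigma\wedge\colon R^q\longrightarrow R^{q+2}
\]
is onto for $q\geq 9$. It commutes with $\Sp$ and preserves $J$, so it is also onto in these degrees on $(R/J)^{\Sp}$. By the case $k=5$ and Proposition~\ref{prop:relations}, this algebra vanishes in degree $q=10$. It therefore vanishes in all higher even degrees, which is the claim for $k\geq 6$.
\end{proof}

\subsection{The conjecture of Kotschick and Morita}

Putting these results together gives the following answer.

\begin{Theorem}\label{thm:main}
Conjecture~\ref{conj} holds if and only if $n\le 2$. More precisely:
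\begin{enumerate}
\item For $k\le n$, the map $\Phi_n^{2k}$ has rank $a_k$.
\item The map $\Phi_n^{2n+2}$ has rank $a_{n+1}-p(n+1)$.
\item For every $n\geq 3$, the class
\[
\big[\omega^n\wedge\tr(K^{n+1})\big]\in H^{4n+2}(\ham_{2n},\Sp)_2
\]
is a non-zero element of the image of $\Phi_n^{2n+2}$.
\item For $n\le 2$, the map $\Phi_n^q$ is zero for all $q>2n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Parts 1 and 2 follow from Proposition~\ref{prop:relations} and Lemma~\ref{lem:first}.

Let $n\geq 3$. By Lemma~\ref{lem:wheels}, the connected diagram $\Theta_{n+1}=z_{1,n}$ is not a multiple of $z_{n+1,0}$. By Lemma~\ref{lem:first}, it does not lie in $\cI_n$. Proposition~\ref{prop:relations} and Example~\ref{ex:necklace} give part 3.

For $n=2$, part 4 follows from Propositions~\ref{prop:relations} and~\ref{prop:four}. For $n=1$ it is due to \cite{KM}. It also follows from part 2, since $a_2=p(2)$ and $R^q=0$ for $q>4$.
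\end{proof}

\begin{Remark}
The proof of part 3 does not use Theorem~\ref{thm:dims}. With that theorem, we find that $H^{14}(\ham_6,\Sp)_2$ has dimension one and $H^{18}(\ham_8,\Sp)_2$ has dimension two.
\end{Remark}

\begin{Remark}
In \cite{KM} it is stated, with a reference to \cite{GKF}, that the cohomology of non-positive weight is generated by $\omega$ and the Pontryagin classes. A description of the image of $\Phi_n^q$ for $q\le 2n$ is deduced from this. We have used neither statement, and both need to be corrected for $n\geq 4$. Indeed, by part 1 the space $H^{2n+8}(\ham_{2n},\Sp)_{8-2n}$ then has dimension $a_4=6$, whereas only $p(4)=5$ monomials in $\omega$ and the $p_i$ have this degree and weight. This agrees with Sawon's result that Rozansky--Witten invariants are more general than Chern numbers \cite{Sawon}. The failure of the polywheels to span $\cA_4$ is already observed in that work.
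\end{Remark}

\section{Higher degrees}

The conjecture cannot be repaired by adding a constant to the bound $2n$. We show this using direct sums of symplectic vector spaces.

\subsection{Products of functionals}

Let $\Delta\colon\cA\to\cA\otimes\cA$ be the algebra map with $\Delta\Gamma=\Gamma\otimes 1+1\otimes\Gamma$ for connected $\Gamma$. The product $\varphi\psi=(\varphi\otimes\psi)\circ\Delta$ makes the graded dual $\cA^*$ the symmetric algebra on the graded dual of $\cP$. In particular $\cA^*$ has no zero divisors.

\begin{Lemma}\label{lem:product}
If $\varphi\in\cA^*$ vanishes on $\cI_{n'}$ and $\psi\in\cA^*$ vanishes on $\cI_{n''}$, then $\varphi\psi$ vanishes on $\cI_{n'+n''}$.
\end{Lemma}

\begin{proof}
Let $V=V'\oplus V''$ be an orthogonal sum of symplectic spaces of dimensions $2n'$ and $2n''$. We mark the objects belonging to the summands with primes. Restriction to $S^3V'\oplus S^3V''$ is an algebra map $R\to R'\otimes R''$ which sends $f$ to $f'+f''$. Since $\{f',f''\}=0$, it descends to a map
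\[
R/J\longrightarrow (R'/J')\otimes(R''/J'').
\]
An edge joining $f'$ to $f''$ contracts to zero. For connected $\Gamma$, the image of $\ev_{n'+n''}(\Gamma)$ is therefore $\ev_{n'}(\Gamma)\otimes 1+1\otimes\ev_{n''}(\Gamma)$. By Proposition~\ref{prop:relations}, this means that $\Delta$ descends to a map $\cA/\cI_{n'+n''}\to(\cA/\cI_{n'})\otimes(\cA/\cI_{n''})$.
\end{proof}

\subsection{A range of non-zero classes}

\begin{Proposition}\label{prop:range}
For $1\le j\le n/3$, the rank of $\Phi_n^{2n+2j}$ is at least
\[
a_{n-3j+4}-p(n-3j+4)>0 .
\]
In particular $\Phi_n^q\neq 0$ for every even $q$ with $0\le q\le 8n/3$.
\end{Proposition}

\begin{proof}
Put $m=n-3(j-1)\geq 3$. By Theorem~\ref{thm:main}, the functionals on $\cA_{m+1}$ which vanish on $\cI_m$ form a space of dimension $a_{m+1}-p(m+1)>0$. By the same theorem, there is a non-zero functional $\varphi$ on $\cA_4$ which vanishes on $\cI_3$. Multiplication by $\varphi^{j-1}$ is injective. By Lemma~\ref{lem:product}, it maps the above space to functionals which vanish on $\cI_n$. They have degree $m+1+4(j-1)=n+j$, so the bound follows from Proposition~\ref{prop:relations}. The degrees $q\le 2n$ are covered by part 1 of Theorem~\ref{thm:main}.
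\end{proof}

\begin{Remark}
Let $q(n)$ be the largest $q$ with $\Phi_n^q\neq0$. We have $q(1)=2$, $q(2)=4$ and $q(3)\geq 8$. By Lemma~\ref{lem:product} the sequence is superadditive, so $q(n)/n$ has a limit in $[8/3,\infty]$. We have not determined this limit, and we do not know whether it is finite.
\end{Remark}

\end{document}
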